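# A capacity criterion for eigenvalue collisions of matrix Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nualart and Pérez-Abreu proved that the eigenvalues of a symmetric matrix Gaussian process with Hölder exponent above 1/2 never collide. For a class of locally nondeterministic Gaussian fields containing all fractional Brownian motions, we determine the probability of a collision in an arbitrary compact set of times, up to constant factors. It is comparable to a capacity of that set. The estimate holds for every multiplicity pattern and, uniformly, for near-collisions. The main tool is a maximal inequality that needs no Markov property. It also proves the Hakiki–Lee–Xiao conjecture on polarity of points, and Kakutani's theorem for fractional Brownian motion.

## 1. Introduction

### 1.1 Previous results

Put $\beta=1$ for real symmetric matrices and $\beta=2$ for complex Hermitian matrices.

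Nualart and Pérez-Abreu [NP] proved non-collision when the entries are independent Gaussian processes with Hölder exponent above $1/2$. For fractional Brownian motion (fBm), Jaramillo and Nualart [JN] showed that collisions occur if $H<1/(1+\beta)$ and do not occur if $H>1/(1+\beta)$. Song, Xiao and Yuan [SXY] treated collisions of several eigenvalues. Lee, Song, Xiao and Yuan [LSXY] proved non-collision at the critical exponent, and Yuan [Y] treated general multiplicity patterns. These results decide whether the collision probability is positive when the time set is a box and the increments follow a power law.

Collision is a hitting problem. For general time sets and targets, the known bounds on hitting probabilities are a capacity from below and a Hausdorff measure from above [BLX, HV]. These bounds do not match. Capacity characterizations are known for Brownian motion and the Brownian sheet [KS, KX, LX], where Markov properties are available.

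For other fields, even the polarity of a point is delicate. Dalang, Mueller and Xiao [DMX] settled the critical power law. Hakiki, Lee and Xiao [HLX] settled increments of size $r^H(\log 1/r)^\gamma$, and conjectured an integral test for all regularly varying scales.

We prove the missing upper bound by capacity.

### 1.2 Setting

Let $T\subset\mathbb R^N$ be compact. Let $(x(t))_{t\in T}$ be a centered real Gaussian field with continuous covariance and positive variance. Assume that
$$d(s,t)=\|x(s)-x(t)\|_{L^2}$$
is positive for $s\ne t$. Let $\mathcal C$ be the set of the $2N$ functions $t\mapsto\pm t_i$. We make three assumptions.

**(H1) Doubling.** Every ball of $(T,d)$ is covered by a bounded number of balls of half its radius.

**(H2) Decorrelation of scales.** For some $\theta\in(0,1)$ and all $s,t,u\in T$,
$$|\mathbb E[(x(t)-x(s))(x(u)-x(s))]|\le C\,d(s,t)^{1+\theta}d(s,u)^{1-\theta}.$$

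**(H3) One-sided nondeterminism.** There is $c_0>0$ such that, for all $s\neq t$ in $T$, some $f\in\mathcal C$ satisfies
$$\operatorname{Var}\big(x(t)\mid x(u):u\in T,\ f(u)\le f(s)\big)\ge c_0\,d(s,t)^2 .$$

By (H1) and Dudley's theorem we may take $x$ continuous. For nonempty compact $E\subset T$, $m>0$ and $\varepsilon\ge0$, put
$$\operatorname{Cap}_{m,\varepsilon}(E)=\Big(\inf_{\mu}\iint (d(s,t)\vee\varepsilon)^{-m}\mu(ds)\mu(dt)\Big)^{-1},$$
where $\mu$ ranges over probability measures on $E$. We write $\mathrm C_\alpha$ for the Euclidean capacity with kernel $r^{-\alpha}$ if $\alpha>0$, and kernel $\log(e+1/r)$ if $\alpha=0$.

Let $\mathbb M$ be the real vector space of $n\times n$ symmetric or Hermitian matrices. Its dimension is $D=n+\beta n(n-1)/2$. Fix $A\in\mathbb M$ and a basis $e_1,\dots,e_D$ of $\mathbb M$, and put
$$M(t)=A+\sum_{i=1}^D x_i(t)e_i ,$$
where the $x_i$ are independent copies of $x$. This includes the usual GOE and GUE normalizations.

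A *pattern* is a partition $\mathbf n=(n_1,\dots,n_q)$ of $n$ with $q<n$. Split the eigenvalues of a matrix $M$ into groups of sizes $n_1,\dots,n_q$, and take the largest diameter of a group. Let $\operatorname{gap}_{\mathbf n}(M)$ be the minimum of this quantity over all splittings. A *collision of pattern $\mathbf n$* means $\operatorname{gap}_{\mathbf n}=0$. Put
$$m=m(\mathbf n)=\sum_{i=1}^q\Big(n_i-1+\beta\frac{n_i(n_i-1)}2\Big).$$
For $\mathbf n=(2,1,\dots,1)$, the gap is the smallest eigenvalue spacing and $m=1+\beta$.

### 1.3 Results

**Theorem 1.** Assume (H1)–(H3). There are $c,C>0$ such that, for every nonempty compact $E\subset T$ and every $\varepsilon\in[0,1]$,
$$c\operatorname{Cap}_{m,\varepsilon}(E)\le \mathbb P\Big(\min_{t\in E}\operatorname{gap}_{\mathbf n}(M(t))\le\varepsilon\Big)\le C\operatorname{Cap}_{m,\varepsilon}(E).$$
In particular, a collision of pattern $\mathbf n$ occurs in $E$ with positive probability if and only if $\operatorname{Cap}_{m,0}(E)>0$.

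The lower bound is a standard second moment estimate. The upper bound is the new part.

**Corollary 2.** Let $x$ be fBm on $\mathbb R^N$ with any index $H\in(0,1)$, and let $0\notin T$. Uniformly over compact $E\subset T$,
$$\mathbb P(\text{a collision of pattern $\mathbf n$ occurs in }E)\asymp \mathrm C_{mH}(E).$$
For $N=1$ and $0<\varepsilon\le1/2$,
$$\mathbb P\Big(\min_{1\le t\le2}\operatorname{gap}_{\mathbf n}(M(t))\le\varepsilon\Big)\asymp
\begin{cases}\varepsilon^{m-1/H},&mH>1,\\ 1/\log(1/\varepsilon),&mH=1,\\ 1,&mH<1.\end{cases}$$

For example, suppose $\alpha=mH<1$. Let $E_\gamma\subset[1,2]$ be a symmetric Cantor set whose $2^j$ intervals of generation $j$ have length $\ell_j=(2^{-j}j^\gamma)^{1/\alpha}$ for large $j$. It has positive $\alpha$-capacity exactly when $\sum_j2^{-j}\ell_j^{-\alpha}<\infty$ [Ca, §IV]. So collisions occur in $E_\gamma$ with positive probability exactly when $\gamma>1$. For $0<\gamma\le1$ the set has infinite $\alpha$-dimensional Hausdorff measure and zero capacity, and the earlier bounds give no information.

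Next we leave the power-law scale. Say that $x$ satisfies **(S)** on $T$ if the following hold:

* $x$ is defined on $\mathbb R^N$, has stationary increments and continuous covariance, and has positive variance on $T$.
* The Euclidean diameter of $T$ is at most $\delta_0$. The function $\sigma:[0,\delta_0]\to[0,\infty)$ is continuous, nondecreasing, zero only at $0$, and regularly varying at $0$ with index $H\in(0,1)$.
* $d(s,t)\le C\sigma(|s-t|)$ whenever $|s-t|\le\delta_0$.
* $\operatorname{Var}(x(t)\mid x(u):u\in T,\ |u-t|\ge r)\ge c\,\sigma(r)^2$ for $t\in T$ and $0<r\le\operatorname{diam}T$.

**Corollary 3.** Assume (S) on a cube $T$. A collision of pattern $\mathbf n$ occurs in $T$ with positive probability if and only if
$$\int_0^{\delta_0}\frac{r^{N-1}}{\sigma(r)^m}\,dr<\infty. \tag{1}$$

Theorem 1 follows from a hitting theorem. Let $D\ge1$ now be arbitrary, and let $X=(x_1,\dots,x_D)$ consist of independent copies of $x$. Call a nonempty closed set $F\subset\mathbb R^D$ *regular of codimension* $m\in(0,D]$ if it carries a Borel measure $\eta$ with
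$$\eta(B(y,r))\asymp r^{D-m}\qquad(y\in F,\ r>0).$$

**Theorem 4.** Assume (H1)–(H3).

(a) Let $F$ be regular of codimension $m$. Uniformly over nonempty compact $E\subset T$ and $\varepsilon\in[0,1]$,
$$\mathbb P\Big(\min_{t\in E}\operatorname{dist}(X(t),F)\le\varepsilon\Big)\asymp\operatorname{Cap}_{m,\varepsilon}(E).$$

(b) Suppose $T$ carries a probability measure $\lambda$ with $\lambda(B_d(s,r))\asymp r^Q$ for $s\in T$ and $0<r\le1$, where $0<Q\le D$. For each $R$, uniformly over compact $F\subset B(0,R)$,
$$\mathbb P(X(T)\cap F\ne\emptyset)\asymp \mathrm C_{D-Q}(F).$$

**Corollary 5.** (a) Under (S) on a cube $T$, the field $X$ hits a given point of $\mathbb R^D$ with positive probability if and only if (1) holds with $m=D$. This proves Conjecture 1.7 of [HLX].

(b) Let $X$ be fBm from $\mathbb R^N$ to $\mathbb R^D$, with $D\ge N/H$. A compact set $F$ is almost surely not hit at nonzero times if and only if $\mathrm C_{D-N/H}(F)=0$.

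### 1.4 Method

The reduction of collisions to hitting is due to McKean and to [JN]. As in the Markovian theory (see [KS]), we integrate conditional densities against an equilibrium measure to obtain a supermartingale. We then show that it is large whenever the target is hit.

Without the Markov property, the conditional mean of the future may drift away from the target at a hitting time. We show that this drift is bounded after averaging over scales, each scale being weighted by its contribution to the potential. The idea of discarding exceptional points by a first moment estimate goes back to Talagrand's covering arguments [Ta]. Here the total cost of the exceptional points is bounded by an energy, and this gives the sharp estimate.

**Conventions.** Balls are closed. Constants never depend on $\varepsilon$, on $E$, or on the measure $\nu$ below. In Sections 2–4 we multiply $x$ by a constant so that $d\le1$ on $T$. This affects only the constants.

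## 2. Three lemmas

Give $Z=T\times\mathbb R^D$ the doubling metric
$$\rho((s,\xi),(t,y))=d(s,t)\vee|\xi-y|,$$
and put $\omega(y)=(1+|y|)^{-D}$. Let $\mathsf H(z,r)$ be the event that the graph of $X$ meets the ball $B_\rho(z,r)$. Let $\mathcal H$ be the Gaussian Hilbert space spanned by the coordinates of $X$.

We use the Borell–TIS inequality [AT]. If $S$ is the supremum of the absolute values of a countable centered Gaussian family with variances at most $1$, and $\mathbb ES<\infty$, then $\mathbb P(S\ge\mathbb ES+a)\le e^{-a^2/2}$. Together with Dudley's entropy bound and (H1), it gives
$$\mathbb E\sup_{d(u,o)\le r}|X(u)-X(o)|^p\le C_p\,r^p\qquad(o\in T,\ r>0,\ p\ge1).\tag{2}$$

**Lemma 6.** Let $(g_i)$ be a countable family in $\mathcal H$ with variances at most $\kappa^2$. Let $S=\sup_i|g_i|$, and assume $\mathbb ES<\infty$. For $z=(o,y)\in Z$, $0<r\le2$ and $a\ge0$,
$$\mathbb P\big(\mathsf H(z,r)\cap\{S\ge\mathbb ES+a\}\big)\le C r^D\omega(y)\,e^{-ca^2/\kappa^2}.$$
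The constants do not depend on the family. In particular, $\mathbb P(\mathsf H(z,r))\le Cr^D\omega(y)$.

*Proof.* We may assume $\kappa=1$. Regress on $X(o)$:
$$X(u)=\alpha(u)X(o)+Y(u),\qquad g_i=b_i\cdot X(o)+g_i'.$$
Then $(Y,(g_i'))$ is independent of $X(o)$. Since the variance of $x$ is bounded below, $|\alpha(u)-1|\le Cd(u,o)$ and $|b_i|\le C_1$.

By (2), every moment of $\Theta=r^{-1}\sup_{d(u,o)\le r}|Y(u)|$ is bounded uniformly in $o$ and $r$. Put $S'=\sup_i|g_i'|$. Then $S\le C_1|X(o)|+S'$, and $\mathbb ES'\le\mathbb ES$ by Jensen's inequality. Thus $S\ge\mathbb ES+a$ implies
$$C_1|X(o)|\ge a/2\quad\text{or}\quad S'\ge\mathbb ES'+a/2.$$
The second event has probability at most $e^{-a^2/8}$.

Put $W(\xi)=C_2(1+|\xi|+\Theta)$ with $C_2\ge1$ large. On $\mathsf H(z,r)$ we have $|X(o)-y|\le rW(X(o))$, and hence $1+|y|\le3W(X(o))$. Therefore
$$\mathbf 1_{\mathsf H(z,r)}\le C\,\omega(y)\,W(X(o))^{2D+1}\big(1+|X(o)-y|/r\big)^{-D-1}.$$
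Let $\varphi$ be the density of $X(o)$. Its Gaussian decay and the Cauchy–Schwarz inequality give, uniformly in $\xi$,
$$\varphi(\xi)\,\mathbb E\Big[W(\xi)^{2D+1}\big(\mathbf 1_{\{C_1|\xi|\ge a/2\}}+\mathbf 1_{\{S'\ge\mathbb ES'+a/2\}}\big)\Big]\le Ce^{-ca^2}.$$
Condition on $X(o)=\xi$ and use $\int(1+|\xi-y|/r)^{-D-1}d\xi=Cr^D$. The last assertion is the case $S=0$, $a=0$. ∎

For a Borel measure $\nu$ on $Z$ and $0<\varepsilon\le1$, define two potentials:
$$U^\nu_\varepsilon(z)=\int(\rho(z,z')\vee\varepsilon)^{-D}\nu(dz'),\qquad
V^\nu_\varepsilon(s,\xi)=\int\frac{\mathbf 1\{|\xi-y|\le d(s,t)\vee\varepsilon\}}{(d(s,t)\vee\varepsilon)^{D}}\,\nu(dt,dy).$$
The next two lemmas are standard.

**Lemma 7.** If $\nu$ is a probability measure on $T\times B(0,R)$, then
$$\mathbb P\big(|X(t)-y|\le\varepsilon\text{ for some }(t,y)\in\operatorname{supp}\nu\big)\ge c_R\Big/\int U_\varepsilon^\nu\,d\nu .$$

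*Proof.* Let $L=\varepsilon^{-D}\int\mathbf 1\{|X(t)-y|\le\varepsilon\}\,d\nu$. Then $\mathbb EL\ge c_R$.

Fix $(s,y)$ and $(t,y')$ in $T\times B(0,R)$, and write $d=d(s,t)$. Given $X(s)=\xi\in B(y,\varepsilon)$, the vector $X(t)$ has law $N(\alpha\xi,\tau I)$. Here $|\alpha-1|\le Cd$, and $\tau\ge c_0d^2$ by (H3). So the conditional probability that $|X(t)-y'|\le\varepsilon$ is at most
$$C\varepsilon^D(d\vee\varepsilon\vee|y'-\alpha\xi|)^{-D}\le C_R\,\varepsilon^D(d\vee\varepsilon\vee|y'-y|)^{-D}.$$
Hence $\mathbb EL^2\le C_R\int U^\nu_\varepsilon d\nu$. Now use $\mathbb P(L>0)\ge(\mathbb EL)^2/\mathbb EL^2$. ∎

**Lemma 8.** Let $E$ be a nonempty compact subset of a metric space. Let $g:(0,\infty)\to(0,\infty)$ be continuous and decreasing, with $g(r/2)\le C_gg(r)$, and put $g(0)=g(0+)$. Let $c_\varepsilon$ be the capacity of $E$ for the kernel $g(\operatorname{dist}\vee\,\varepsilon)$.

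For $\varepsilon>0$ there is a measure on $E$ of mass $c_\varepsilon$ whose potential is at least $1$ on $E$ and at most $C_g$ everywhere. Moreover $c_\varepsilon\downarrow c_0(E)$ as $\varepsilon\downarrow0$, where $c_0(E)$ is the capacity for the untruncated kernel.

*Proof.* The truncated kernel is continuous, so some probability measure $\mu_\varepsilon$ on $E$ has minimal energy $I=1/c_\varepsilon$. Perturbing it towards a point mass shows that its potential is at least $I$ on $E$. By continuity, the potential then equals $I$ on the support.

Given any $s$, let $s'$ be a nearest point of the support. Then $\operatorname{dist}(s',t)\le2\operatorname{dist}(s,t)$ for $t$ in the support, so the potential at $s$ is at most $C_gI$. The required measure is $c_\varepsilon\mu_\varepsilon$.

Finally, take a weak limit point of $\mu_\varepsilon$ as $\varepsilon\downarrow 0$. Each of its truncated energies is at most $\lim_{\varepsilon\downarrow0}1/c_\varepsilon$. By monotone convergence, so is its full energy. This proves the last assertion. ∎

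## 3. The maximal inequality

Write $\nu(\omega)=\int\omega(y)\,\nu(dt,dy)$.

**Proposition 9.** Assume (H1)–(H3). Let $\varepsilon=2^{-K}$ with $K\geq0$ an integer, and suppose $U^\nu_\varepsilon\le1$ on $Z$. For every countable $T_0\subset T$ and every $\delta>0$,
$$\mathbb P\big(V^\nu_\varepsilon(s,X(s))\ge\delta\text{ for some }s\in T_0\big)\le C_\delta\,\nu(\omega).$$
The constant does not depend on $K$, $\nu$ or $T_0$.

*Proof.* By monotone convergence we may assume that $T_0$ is finite.

**Step 1: supermartingales.** For $f\in\mathcal C$ and $b$ in the finite set $f(T_0)$, let
$$\mathcal G_{f,b}=\sigma(X(u):f(u)\le b),\qquad X^{f,b}=\mathbb E[X\mid\mathcal G_{f,b}].$$
The conditional expectation is taken in the separable Banach space $C(T;\mathbb R^D)$.

Given $\mathcal G_{f,b}$, the vector $X(t)$ has law $N(X^{f,b}(t),\tau_{f,b}(t)I)$, where
$$\tau_{f,b}(t)=\operatorname{Var}(x(t)\mid x(u):f(u)\le b)$$
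is deterministic and continuous in $t$. Let $\varphi_{f,b}(t,\cdot)$ be the density of this law if $\tau_{f,b}(t)>0$, and let it be zero otherwise. Define
$$L_{f,b}=\int\varphi_{f,b}(t,y)\,\nu(dt,dy).$$

Let $b<b'$. If $\tau_{f,b'}(t)>0$, Gaussian convolution gives $\mathbb E[\varphi_{f,b'}(t,y)\mid\mathcal G_{f,b}]=\varphi_{f,b}(t,y)$. Otherwise the left side is zero. In the same way, $\mathbb E\varphi_{f,b}(t,y)$ is at most the density of $X(t)$ at $y$, which is at most $C\omega(y)$.

Thus, for each $f$, the process $(L_{f,b})_b$ is a nonnegative supermartingale with mean at most $C\nu(\omega)$. Consequently
$$\mathbb P\Big(\max_{f,b}L_{f,b}\ge a\Big)\le C\nu(\omega)/a\qquad(a>0).\tag{3}$$

**Step 2: a weighted forest.** For $0\le k\le K$, choose a maximal $2^{-k}$-separated subset of $Z$. Its points are the vertices of level $k$. For such a vertex $v$, write $r_v=2^{-k}$, and let $z_v=(o_v,y_v)$ be its position.

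Give each vertex of level $k\geq1$ a parent of level $k-1$ within distance $2^{-(k-1)}$. If $u$ is an ancestor of $v$, then $\rho(z_u,z_v)\le2r_u$.

For $z\in Z$, choose a vertex of level $K$ within distance $2^{-K}$ and take its ancestors. This gives a *chain* $v_0,\dots,v_K$ with
$$\rho(z,z_{v_k})\le2\cdot2^{-k}.\tag{4}$$

Put
$$B_v=B_\rho(z_v,3r_v),\qquad w_v=(3r_v)^{-D}\nu(B_v).$$
Then $w_v\le U^\nu_\varepsilon(z_v)\le1$. By doubling, a point $z$ lies in boundedly many balls $B_v$ of level $k$. Each of them is contained in $B_\rho(z,6\cdot2^{-k})$. Hence
$$\sum_{v:\,z\in B_v}w_v\le C\sum_{k=0}^K2^{kD}\nu\big(B_\rho(z,6\cdot2^{-k})\big)\le CU^\nu_\varepsilon(z)\le C.\tag{5}$$
Since $\omega(y)\asymp\omega(y_v)$ on $B_v$, integrating (5) gives the energy bound
$$\sum_v r_v^D\,\omega(y_v)\,w_v^2\le C\int\omega(y)\sum_vw_v\mathbf 1_{B_v}(t,y)\,\nu(dt,dy)\le C\nu(\omega).\tag{6}$$

**Step 3: seminorms that measure the drift.** Let $w_v>0$. The *class* of $v$ is the integer $j(v)\ge0$ with
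$$2^{-j(v)-1}<w_v\le2^{-j(v)}.$$
Let $\nu_v$ be the restriction of $\nu$ to $B_v$, normalized to have mass one. Let $\mathcal A(v)$ consist of $v$ and its ancestors of the same class. Define a continuous seminorm on $C(T;\mathbb R^D)$ by
$$\|G\|_v^2=\sum_{u\in\mathcal A(v)}r_u^{-2}\int|G(t)-G(o_v)|^2\,\nu_u(dt,dy)+r_v^{-2}\sup_{d(t,o_v)\le2r_v}|G(t)-G(o_v)|^2 .$$
Put $S_v=\max_{f,b}\|X^{f,b}\|_v$.

For $u\in\mathcal A(v)$ and $(t,y)\in B_u$ we have $d(t,o_v)\le5r_u$. With (2), this gives $\mathbb E\|X\|_v^2\le C|\mathcal A(v)|$. Doob's $L^2$ inequality for the submartingales $(\|X^{f,b}\|_v)_b$ yields
$$(\mathbb ES_v)^2\le C|\mathcal A(v)|.\tag{7}$$

We claim that $S_v$ has the form required in Lemma 6, with $\kappa$ bounded by a constant, however large $\mathcal A(v)$ is.

Let $h\in\mathcal H$ have norm one, and put $G_h(t)=\mathbb E[hX(t)]$. For $u\in\mathcal A(v)$, choose any $t_u$ with $d(t_u,o_v)\le5r_u$. Fix a coordinate $i$ and set
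$$\zeta_u=(x_i(t_u)-x_i(o_v))/r_u.$$
By (H2), $|\mathbb E\zeta_u\zeta_{u'}|\le C(r_u/r_{u'})^\theta$ when $r_u\le r_{u'}$. The radii $r_u$ are distinct powers of two. So the Gram matrix of $(\zeta_u)$ has bounded absolute row sums, and hence bounded operator norm. It follows that
$$\sum_{u\in\mathcal A(v)}(\mathbb E[h\zeta_u])^2\le C.$$
Sum over $i$, and integrate the points $t_u$ against $\bigotimes_u\nu_u$. This bounds the first term of $\|G_h\|_v^2$. The second term is bounded by Cauchy–Schwarz. Thus $\|G_h\|_v\le C$.

By separability and Hahn–Banach, $\|\cdot\|_v=\sup_p|\ell_p(\cdot)|$ for countably many continuous linear functionals $\ell_p$. Each $\ell_p(X)$ lies in $\mathcal H$, and
$$\|\ell_p(X)\|_{L^2}=\sup_{\|h\|=1}|\ell_p(G_h)|\le C.$$
The variable $\ell_p(X^{f,b})=\mathbb E[\ell_p(X)\mid\mathcal G_{f,b}]$ also lies in $\mathcal H$, and its variance is no larger. Since $S_v=\sup_{p,f,b}|\ell_p(X^{f,b})|$, the claim follows.

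**Step 4: the exceptional event.** Let $\mathsf B$ be the union of the following events:

* $\mathsf H(z_v,2r_v)\cap\{S_v\ge\mathbb ES_v+j(v)\}$, over all $v$ with $w_v>0$;
* $\mathsf H(z_v,2r_v)$, over all $v$ with $w_v\ge3^{-D}\delta/2$.

Note that $e^{-cj(v)^2}\le Cw_v^2$. Therefore Lemma 6 and (6) give
$$\mathbb P(\mathsf B)\le C(1+\delta^{-2})\sum_vr_v^D\omega(y_v)w_v^2\le C_\delta\,\nu(\omega).\tag{8}$$

By (3) and (8), it suffices to prove the following. Almost surely outside $\mathsf B$, if $V^\nu_\varepsilon(s,X(s))\ge\delta$ for some $s\in T_0$, then $\max_{f,b}L_{f,b}\ge c_\delta$.

**Step 5: the averaged drift is bounded.** Fix such an outcome and such an $s$. Put $z=(s,X(s))$, and take a chain $v_0,\dots,v_K$ for $z$. By (4), all the events $\mathsf H(z_{v_k},2r_{v_k})$ occur. Since $\mathsf B$ does not occur, (7) gives
$$S_v^2\le C\big(|\mathcal A(v)|+j(v)^2\big)\quad\text{for all $v$ in the chain with }w_v>0.\tag{9}$$

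Also $3^Dw_{v_K}<\delta/2$. As $B_\rho(z,\varepsilon)\subset B_{v_K}$, the points with $d(s,t)\le\varepsilon$ contribute less than $\delta/2$ to $V^\nu_\varepsilon(z)$. So the measure
$$\Pi(dt,dy)=d(s,t)^{-D}\,\mathbf 1\{d(s,t)>\varepsilon,\ |y-X(s)|\le d(s,t)\}\,\nu(dt,dy)$$
has mass at least $\delta/2$. By (H3), there is $f\in\mathcal C$ such that
$$\Gamma=\{(t,y):\tau_{f,f(s)}(t)\ge c_0d(s,t)^2\}\quad\text{satisfies}\quad\Pi(\Gamma)\ge\delta/(4N).$$

Put $G=X^{f,f(s)}$. Then $G(s)=X(s)$; this identity holds almost surely for all the finitely many pairs $(s,f)$ at once. We show that
$$J:=\int\frac{|G(t)-G(s)|^2}{d(s,t)^2}\,\Pi(dt,dy)\le C.\tag{10}$$

The part of $\Pi$ with $2^{-k-1}<d(s,t)\le2^{-k}$ is carried by $B_\rho(z,2^{-k})\subset B_{v_k}$. Hence
$$J\le C\sum_{u}w_uq_u,\qquad q_u=r_u^{-2}\int|G(t)-G(s)|^2\,\nu_u(dt,dy),$$
where $u$ runs over the vertices of the chain with $w_u>0$.

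Let $\mathcal A_j$ be the set of vertices of class $j$ in the chain. If it is nonempty, let $v$ be its deepest vertex. Then
$$\mathcal A_j=\mathcal A(v),\qquad d(s,o_v)\le2r_v,\qquad \sum_{u\in\mathcal A_j}r_u^{-2}\le\tfrac43r_v^{-2}.$$
Use $|G(t)-G(s)|^2\le2|G(t)-G(o_v)|^2+2|G(s)-G(o_v)|^2$, and then (9):
$$\sum_{u\in\mathcal A_j}q_u\le3\|G\|_v^2\le3S_v^2\le C(|\mathcal A_j|+j^2).$$
Summing over classes and using (5), we obtain
$$J\le C\sum_{j\ge0}2^{-j}(|\mathcal A_j|+j^2)\le C\sum_{k=0}^Kw_{v_k}+C\le C.$$
This proves (10).

**Step 6: the supermartingale is large.** By (10) and Markov's inequality, there is a deterministic constant $R_\delta$ such that
$$\Gamma'=\{(t,y)\in\Gamma:|G(t)-G(s)|\le R_\delta\,d(s,t)\}\quad\text{satisfies}\quad\Pi(\Gamma')\ge\delta/(8N).$$
For $\Pi$-almost every $(t,y)\in\Gamma'$,
$$|y-G(t)|\le(1+R_\delta)d(s,t),\qquad c_0d(s,t)^2\le\tau_{f,f(s)}(t)\le d(s,t)^2 .$$
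The last inequality holds because $x(s)$ is among the conditioning variables. At these points $\varphi_{f,f(s)}(t,y)\ge c'_\delta\,d(s,t)^{-D}$. Therefore
$$L_{f,f(s)}\ge c'_\delta\,\Pi(\Gamma')\ge c_\delta .$$
This completes the proof. ∎

## 4. Proof of Theorem 4

**(a)** The bound $\eta(B(\xi,r))\le Cr^{D-m}$ holds for every center $\xi\in\mathbb R^D$, since a ball meeting $F$ lies in a ball of twice the radius centered on $F$. Summing over dyadic annuli and using $m>0$ gives
$$\int(r\vee|\xi-y|)^{-D}\eta(dy)\le Cr^{-m}\qquad(\xi\in\mathbb R^D,\ r>0).\tag{11}$$
In particular $\int\omega\,d\eta<\infty$. We also note that
$$\operatorname{Cap}_{m,\varepsilon}\ge\varepsilon^m,\qquad\operatorname{Cap}_{m,\varepsilon}\le\operatorname{Cap}_{m,a\varepsilon}\le a^m\operatorname{Cap}_{m,\varepsilon}\quad(a\ge1).\tag{12}$$

*Lower bound for $\varepsilon>0$.* Let $\eta_0$ be the normalized restriction of $\eta$ to a fixed unit ball centered on $F$. Let $\mu$ be a probability measure on $E$, and put $\nu=\mu\otimes\eta_0$. By (11),
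$$\int U^\nu_\varepsilon\,d\nu\le C\iint(d(s,t)\vee\varepsilon)^{-m}\mu(ds)\mu(dt).$$
Apply Lemma 7 and optimize over $\mu$.

*Upper bound for $\varepsilon>0$.* First let $\varepsilon=2^{-K}$. Let $\mu$ be the measure on $E$ given by Lemma 8 for $g(r)=r^{-m}$, and put $\nu=\mu\otimes\eta$. By (11),
$$U^\nu_\varepsilon\le C\ \text{ on }Z,\qquad \nu(\omega)\le C\operatorname{Cap}_{m,\varepsilon}(E).$$

Let $s\in E$ and $\operatorname{dist}(\xi,F)\le\varepsilon/2$. For $r\ge\varepsilon$, the ball $B(\xi,r)$ contains a ball of radius $r/2$ centered on $F$. Hence
$$V^\nu_\varepsilon(s,\xi)\ge c\int(d(s,t)\vee\varepsilon)^{-m}\mu(dt)\ge c .$$
Apply Proposition 9 to a constant multiple of $\nu$, with $T_0$ dense in $E$. By continuity of $X$,
$$\mathbb P\Big(\min_{t\in E}\operatorname{dist}(X(t),F)\le\varepsilon/4\Big)\le C\operatorname{Cap}_{m,\varepsilon}(E).$$
By (12), the upper bound follows for all $\varepsilon\in(0,1]$.

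*The case $\varepsilon=0$.* Let $\varepsilon\downarrow0$ in both bounds and use Lemma 8.

**(b)** Let $g$ be the kernel of $\mathrm C_{D-Q}$. For a large fixed $a$, the annulus $\{t:r<d(s,t)\le ar\}$ has $\lambda$-measure comparable to $r^Q$ whenever $ar\le1$. Summing over such annuli gives $r_0>0$ such that, for all $s\in T$,
$$\int(d(s,t)\vee r)^{-D}\lambda(dt)\le Cg(r)\qquad(r>0),\tag{13}$$
$$\int_{d(s,t)\ge r}d(s,t)^{-D}\lambda(dt)\ge cg(r)\qquad(0<r\le r_0).\tag{14}$$

For the lower bound, apply Lemma 7 to $\lambda\otimes\mu$, where $\mu$ is any probability measure on $F$. Use (13) and let $\varepsilon\downarrow0$.

For the upper bound, split $F$ into at most $C_R$ compact pieces of diameter at most $r_0/2$. Since capacity is monotone, it suffices to treat one piece, which we again call $F$.

Let $\varepsilon=2^{-K}\le r_0/2$. Let $\mu$ be the measure on $F$ given by Lemma 8, and put $\nu=\lambda\otimes\mu$. By (13), $U^\nu_\varepsilon\le C$. If $\operatorname{dist}(\xi,F)\le\varepsilon$ and $\xi'$ is a nearest point of $F$, then (14) gives
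$$V^\nu_\varepsilon(s,\xi)\ge c\int g(|\xi-y|\vee\varepsilon)\mu(dy)\ge c'\int g(|\xi'-y|\vee\varepsilon)\mu(dy)\ge c'.$$
Proposition 9, with $T_0$ dense in $T$, yields $\mathbb P(X(T)\cap F\neq\emptyset)\le C\mu(F)$. By Lemma 8, $\mu(F)\to\mathrm C_{D-Q}(F)$ as $\varepsilon\downarrow0$. ∎

## 5. Proof of Theorem 1

Give $\mathbb M$ the Hilbert–Schmidt norm, and let $F_{\mathbf n}=\{M:\operatorname{gap}_{\mathbf n}(M)=0\}$. This set is closed. We need its regularity at all points, including singular ones.

**Lemma 10.** $F_{\mathbf n}$ is regular of codimension $m(\mathbf n)$.

*Proof.* Put $p=D-m=q+\beta\sum_{i<j}n_in_j$. Let $\eta$ be $p$-dimensional Hausdorff measure on $F_{\mathbf n}$.

*Upper bound.* The set $F_{\mathbf n}$ is the image of the polynomial map
$$(O,l)\mapsto O\operatorname{diag}(l_1I_{n_1},\dots,l_qI_{n_q})O^*,$$
where $O$ is orthogonal or unitary and $l\in\mathbb R^q$. So it is semialgebraic. The map factors through the product of a flag manifold and $\mathbb R^q$, which has dimension $p$. Thus $\dim F_{\mathbf n}\le p$.

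For a semialgebraic set of dimension at most $p$, the $p$-dimensional measure in any ball of radius $r$ is at most $Cr^p$. This is a standard consequence of the Cauchy–Crofton formula [YC, Chapter 5].

*Lower bound.* The set is invariant under dilations and conjugations. So it suffices to bound $\eta(B(\Lambda_0,1))$ from below, uniformly over block-scalar diagonal matrices $\Lambda_0$ with block sizes $n_i$.

Move the $q$ diagonal values to obtain $\Lambda=\operatorname{diag}(l_iI_{n_i})$ with
$$\|\Lambda-\Lambda_0\|\le1/2,\qquad |l_i-l_j|\ge c_n>0\quad(i\ne j).$$
Let $\mathbb V\subset\mathbb M$ be the $p$-dimensional space of sums $\Delta+W$, where $\Delta$ is block-scalar and $W$ has zero diagonal blocks. Define $K=K(W)$ blockwise by
$$K_{ii}=0,\qquad K_{ij}=W_{ij}/(l_j-l_i)\quad(i\neq j).$$
Then $K^*=-K$, $K\Lambda-\Lambda K=W$ and $\|K\|\le\|W\|/c_n$. The map
$$\Phi(\Delta+W):=e^K(\Lambda+\Delta)e^{-K}=\Lambda+e^K\Delta e^{-K}+\int_0^1e^{uK}We^{-uK}\,du$$
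takes values in $F_{\mathbf n}$. The last expression shows that its derivative at $0$ is the inclusion of $\mathbb V$. It also shows that its second derivatives on the unit ball are bounded independently of $\Lambda$.

Let $P$ be the orthogonal projection onto $\mathbb V$. By the quantitative inverse function theorem, there is $a=a(n)>0$ such that
$$\Phi(B_{\mathbb V}(0,a))\subset B(\Lambda,1/2),\qquad P\big(\Phi(B_{\mathbb V}(0,a))-\Lambda\big)\supset B_{\mathbb V}(0,a/2).$$
Projections do not increase Hausdorff measure. Hence $\eta(B(\Lambda_0,1))\ge ca^p$. ∎

We have $\operatorname{gap}_{\mathbf n}(M)\asymp\operatorname{dist}(M,F_{\mathbf n})$. One inequality follows from Weyl's perturbation bound. For the other, replace the eigenvalues in each group by their average.

The affine bijection $\xi\mapsto A+\sum_i\xi_ie_i$ is bi-Lipschitz. So the preimage $F\subset\mathbb R^D$ of $F_{\mathbf n}$ is regular of codimension $m$, and
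$$\operatorname{gap}_{\mathbf n}(M(t))\asymp\operatorname{dist}(X(t),F)$$
with deterministic constants. Theorem 1 now follows from Theorem 4(a) and (12). ∎

## 6. Proofs of the corollaries

**Lemma 11.** Condition (S) implies (H1)–(H3), and $d(s,t)\asymp\sigma(|s-t|)$ on $T$.

*Proof.* The lower bound on $d$ follows from the last condition in (S), with $r=|s-t|$. Fix $0<a<H<b<1$. Potter's bounds [BGT, Theorem 1.5.6] give
$$c(R/r)^a\le\sigma(R)/\sigma(r)\le C(R/r)^b\qquad(0<r\le R\le\delta_0).\tag{15}$$
The first inequality and Euclidean doubling give (H1).

For (H3), choose $f\in\mathcal C$ with $f(t)-f(s)\ge|t-s|/\sqrt N$. Every $u$ with $f(u)\le f(s)$ then satisfies $|u-t|\ge|t-s|/\sqrt N$. Apply (S) and (15).

For (H2), put $h=t-s$ and $h'=u-s$. If $|h|\ge|h'|$ or $h=0$, Cauchy–Schwarz suffices. So assume $0<|h|<|h'|$. By the spectral representation of fields with stationary increments [Ya], the covariance in (H2) equals
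$$\int(e^{ih\cdot\xi}-1)(e^{-ih'\cdot\xi}-1)\,\Sigma(d\xi)+h\cdot Bh'$$
for a positive measure $\Sigma$ and a nonnegative definite matrix $B$. Averaging the variance of an increment over displacements in $B(0,\ell)$ gives
$$\int\min(1,\ell^2|\xi|^2)\,\Sigma(d\xi)\le C\sigma(\ell)^2\qquad(0<\ell\le\delta_0).$$

Take $\ell=\sqrt{|h||h'|}$, and put $\kappa=|h|/\ell=\ell/|h'|<1$. Split the integral at $|\xi|=1/\ell$ and apply Cauchy–Schwarz to each part. By (15), its modulus is at most
$$C\kappa\,\sigma(\ell)\sigma(|h'|)+C\sigma(|h|)\sigma(\ell)\le C(\kappa^{1-b}+\kappa^a)\,\sigma(|h|)\sigma(|h'|).$$
The term $h\cdot Bh'$ obeys the same bound, since $\sigma(r)\ge cr^b$ and $|h|\le\delta_0\kappa$. Finally, $\kappa^{2b}\le C\sigma(|h|)/\sigma(|h'|)$. So (H2) holds with $\theta=\min(a,1-b)/(2b)$. ∎

Now assume (S) on a cube $T$, and put
$$I_m(\varepsilon)=\int_0^{\delta_0}r^{N-1}(\sigma(r)\vee\varepsilon)^{-m}\,dr.$$
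For the kernel $(d\vee\varepsilon)^{-m}$, the potential of Lebesgue measure on $T$ is comparable to $I_m(\varepsilon)$ at every point of $T$. The measure of Lemma 8 has potential between $1$ and $2^m$ on $T$. Computing the mutual energy of these two measures in both orders gives
$$\operatorname{Cap}_{m,\varepsilon}(T)\asymp1/I_m(\varepsilon).\tag{16}$$
By taking limits, this also holds for $\varepsilon=0$.

*Proof of Corollary 3.* Combine Theorem 1, Lemma 11 and (16). ∎

*Proof of Corollary 2.* Pitt [P, Lemma 7.1] proved that fBm satisfies
$$\operatorname{Var}(x(t)\mid x(u):|u-t|\ge r)\ge cr^{2H}\qquad(0<r\le|t|).$$
The left side is nondecreasing in $r$. So (S) holds with $\sigma(r)=r^H$ on every compact $T$ not containing $0$. Here $\operatorname{Cap}_{m,0}=\mathrm C_{mH}$. Apply Theorem 1, and evaluate $I_m(\varepsilon)$ in (16). ∎

*Proof of Corollary 5.* A point is regular of codimension $D$. So the first assertion of (a) follows from Theorem 4(a), Lemma 11 and (16).

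The conjecture in [HLX] states that, under their Assumptions 1.1–1.3, points are polar for the time set $\mathbb R^N\setminus\{0\}$ exactly when $I_D(0)=\infty$. Those assumptions give (S) on every cube $T$ with $\operatorname{diam}T\le\min(\delta_0,\operatorname{dist}(0,T))$. Countably many such cubes cover $\mathbb R^N\setminus\{0\}$, so the conjecture follows.

For (b), apply Theorem 4(b) on the same cubes, with normalized Lebesgue measure and $Q=N/H$. ∎

## 7. Relation to the hypothesis of Nualart and Pérez-Abreu

The theorem in [NP] assumes only positive variance and $d(s,t)\le C|s-t|^\gamma$ with $\gamma>1/2$. In that generality our first moment estimate recovers it, with a rate.

Indeed, the proof of Lemma 6 works for any doubling metric dominating $d$, such as $C|s-t|^\gamma$. Cover a compact interval $T\subset(0,\infty)$ by $O(\varepsilon^{-1/\gamma})$ balls of radius $\varepsilon$ in this metric. By Lemma 10 and (11), a maximal $\varepsilon$-separated subset of $F$ satisfies $\sum_y\omega(y)\le C\varepsilon^{m-D}$. A union bound gives
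$$\mathbb P\Big(\min_{t\in T}\operatorname{gap}_{\mathbf n}(M(t))\le\varepsilon\Big)\le C\varepsilon^{m-1/\gamma},$$
which tends to zero when $\gamma>1/m$.

At the threshold, a Hölder bound alone cannot decide the question. Let $(\psi_1,\psi_2):[0,1]\to[0,1]^2$ be Hilbert's space-filling curve, which is $1/2$-Hölder. With independent standard Gaussians $\xi_i$, put
$$x(t)=t\big(\xi_0+\xi_1\psi_1(t)+\xi_2\psi_2(t)\big).$$
For real symmetric $2\times2$ matrices with $A=0$, a collision at $t>0$ amounts to two independent Gaussian affine equations in $(\psi_1(t),\psi_2(t))$. Their solution lies in the open unit square with positive probability, so collisions occur. Brownian entries satisfy the same bound on $d$ and give no collisions. Any exact criterion therefore needs assumptions beyond a Hölder bound, such as (H2) and (H3).
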